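\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amssymb}
\usepackage{amsmath}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}
\newtheorem{corollary}{Corollary}
\newtheorem{claim}{\em Claim}
\newenvironment{proof}{\noindent{\sf Proof.}}{\hfill $\boxtimes$\par\medskip}
\renewcommand{\phi}{\varphi}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\Pat}{\mathit{Pat}}
\newcommand{\In}{\mathit{In}}
\newcommand{\Out}{\mathit{Out}}
\newcommand{\tp}{\mathit{tp}}
\newcommand{\Hor}{\mathit{Hor}}
\newcommand{\Ver}{\mathit{Ver}}
\newcommand{\up}{\mathsf{up}}
\newcommand{\step}{\mathsf{step}}

\title{Knowledge in One-Way Communication Networks:\\ A Decidability Dichotomy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
The article studies what agents and eavesdroppers can know under protocols over a fixed directed acyclic network. Its main result classifies all such networks by one forbidden configuration, called a crown, in which two independent parts of the network meet twice. If there is no crown, then every satisfiable epistemic specification is met by a finite protocol, and the logic of the network is decidable. If there is a crown, then the logic is undecidable, and no effective logical system is sound and complete for finite protocols.
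\end{abstract}

\section{Introduction}\label{introduction}

This article is about the knowledge that arises when messages travel over one-way channels. Consider a network $G_1$ with agents $p$, $s$, $q$, $u$ and channels
$$
k\colon p\to q,\qquad k'\colon p\to u,\qquad m\colon s\to q,\qquad c\colon q\to u.
$$
Under protocol $\cP_1$, agent $p$ picks a key bit and sends it over $k$ and $k'$. Agent $s$ picks a message bit and sends it over $m$. Agent $q$ sends the sum of the two bits modulo~2 over $c$. Let $r$ be a run on which the message is 1. Agent $u$ learns the message, agent $s$ knows this, and an eavesdropper on $c$ does not learn it:
$$
r\Vdash \Box_u(m=1)\wedge\Box_s\Box_u(m=1)\wedge\neg\Box_c(m=1).
$$

Other properties hold for every protocol over $G_1$. An example is
\begin{equation}\label{intro formula}
\Box_k\Box_m\phi\to\Box_c\phi.
\end{equation}
Agent $q$ cannot refuse a message, so every possible value of $k$ occurs together with every possible value of $m$. Thus $\Box_k\Box_m\phi$ says that $\phi$ is true on all runs. With two-way channels, $q$ could enforce $k=m$, and (\ref{intro formula}) would fail. We call the set of formulas true under all protocols the {\em logic of the network}.

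Now let $G_2$ be obtained from $G_1$ by replacing channel $c$ with a channel from $s$ to $u$, and let $G_3$ have both of these channels. We will see that the logics of $G_1$ and $G_3$ are decidable, while the logic of $G_2$ is not. In $G_1$ and $G_3$, the independent choices of $p$ and $s$ first come together at a single agent, $q$. In $G_2$ they come together at two agents, neither of whom hears from the other. We call the general form of this configuration a {\em crown}. Our main result, Theorem~\ref{main}, states that the following are equivalent for every directed acyclic network:
\begin{itemize}
\item the network has no crown;
\item every satisfiable formula is satisfied under a finite protocol;
\item the logic of the network is decidable;
\item some effective logical system is sound and complete for finite protocols.
\end{itemize}

Pacuit and Parikh~\cite{pp} introduced an epistemic logic of communication graphs. Kane and Naumov~\cite{kn} axiomatized the knowledge of eavesdroppers on a chain of channels, and Naumov and Tao~\cite{nt} did so for all connected undirected networks. The latter article proposes protocol design as the application of such a logic: given a network and a specification, one should either refute the specification or build a protocol that meets it. It also asks for a similar system for one-way channels. Our theorem determines the acyclic networks for which this design problem can be solved by an algorithm.

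Our language extends that of~\cite{nt} by modalities for agents. The positive half of the theorem therefore applies to their language as well. We prove the negative half in their language for {\em thin} crowns, the smallest of which needs six channels. The requirement that an agent respond to all incoming messages is taken from the work of Donders, More, and Naumov~\cite{dmn} on independence in directed acyclic graphs.

Classifications by topology are known in distributed synthesis. Pnueli and Rosner~\cite{pr} found undecidable architectures, and Finkbeiner and Schewe~\cite{fs} characterized them by information forks. Synthesis from specifications about knowledge and time was studied by van der Meyden with Vardi~\cite{mv} and with Wilke~\cite{mw}. These works concern computations of unbounded length, whereas here each agent acts only once. One-shot networks are studied in causal inference. There, hidden variables can be taken finite when the observed variables are finite~\cite{rgw}, and the attainable sets of outcomes can be computed~\cite{fraser}. Our result shows that, once knowledge is specified too, finiteness survives exactly in the absence of crowns.

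The proofs borrow three ideas: the domino problem~\cite{gk}, garbled tables from secure computation~\cite{yao,fkn}, and random structures with extension properties~\cite{fagin}. The central new step is a construction that removes a source from a network.

Section~\ref{graph section} defines crowns and describes the networks without them. Section~\ref{semantics section} gives the syntax and the semantics. Section~\ref{main section} states the results, and Section~\ref{examples section} illustrates them. Section~\ref{undecidability section} proves the negative half and Section~\ref{finite section} the positive half. Section~\ref{conclusion section} lists what remains open.

\section{Graph Theory Preliminaries}\label{graph section}

A {\em network} is a finite directed acyclic graph $(V,E)$ that is connected when directions are ignored. Parallel edges are allowed. Vertices are agents and edges are channels. The sets of edges entering and leaving $v$ are $\In(v)$ and $\Out(v)$. A {\em source} has no incoming edges and a {\em sink} has no outgoing edges. We write $u\le v$, and say that $v$ is {\em above} $u$, if there is a directed path, possibly of length zero, from $u$ to $v$. For an edge $e$, we write $u\le e$ if the tail of $e$ is above $u$.

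A set $U\subseteq V$ is {\em initial} if it contains all parents of its elements. Its {\em components} are the connected components of the induced subgraph, with directions ignored. They are also initial. A vertex $w\notin U$ is {\em ready} for $U$ if all its parents are in $U$. A vertex {\em hears} a set if it has a parent in this set.

\begin{definition}\label{crown}
A crown consists of an initial set $U$, two distinct components $X,Y$ of $U$, and two distinct vertices $w_0,w_1$, each of which is ready for $U$ and hears both $X$ and $Y$. The crown is thin if $X\cup Y\cup\{w_0,w_1\}$ contains no sink and exactly one edge leads from each of $X,Y$ to each of $w_0,w_1$.
\end{definition}

\begin{lemma}\label{gate lemma}
In a network without crowns, let $t$ be ready for an initial set $U$ and hear distinct components $X,Y$ of $U$. If $w$ is above a vertex of $X$ and above a vertex of $Y$, then $t\le w$.
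\end{lemma}
\begin{proof}
The set $U'=\{u\mid t\not\le u\}$ is initial and contains $U$. Add its remaining vertices to $U$ one at a time, in topological order. Vertex $t$ stays ready. A vertex that joined the components containing $X$ and $Y$ would form a crown with $t$. Hence $X$ and $Y$ lie in different components of $U'$, and so $w\notin U'$.
\end{proof}

This argument also gives a polynomial-time test. A crown exists if and only if, for some $t$, two components of $\{u\mid u<t\}$ lie in one component of $\{u\mid t\not\le u\}$. For the ``only if'' direction, take $t=w_0$.

\begin{definition}
A list $z_1,\dots,z_k$ of distinct sources is gated if, for each $i>1$, the set
$$
S_i=\{w\in V\mid z_i\le w \mbox{ and } z_j\le w\mbox{ for some }j<i\}
$$
has a least element.
\end{definition}

\begin{lemma}\label{gated lemma}
A network without crowns has a gated list of all its sources.
\end{lemma}
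\begin{proof}
We show by induction on $|J|$ that the sources in any connected initial set $J$ have a gated list starting with any given source $z\in J$. The sets $S_i$ are always computed in the whole network.

Assume that $J$ has at least two sources. Let $U$ be a maximal disconnected initial subset of $J$ that contains all of them, and let $t$ be minimal in $J\setminus U$. Then $t$ is ready for $U$ and, by maximality, hears all components $J_1,\dots,J_n$ of $U$. Let $z\in J_1$. For $l>1$, choose a source $y_l\in J_l$ with $y_l\le t$. Concatenate gated lists for $J_1,\dots,J_n$ that start with $z,y_2,\dots,y_n$.

If $z_i=y_l$, then $t$ is the least element of $S_i$ by Lemma~\ref{gate lemma}. Let $z_i$ be a later source of $J_l$. By the same lemma, a vertex above $z_i$ and above a source of an earlier component is above $t$, and hence above $y_l$. Thus concatenation does not change $S_i$.
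\end{proof}

Let $U$ be an initial set with only one source $z$. For $v\in U$, let $D(v)$ be the set of all $u\in U$ such that every path from $z$ to $u$ contains $v$. We use three standard facts about these sets.
\begin{enumerate}
\item[(D1)] An edge with its head in $D(v)\setminus\{v\}$ has its tail in $D(v)$.
\item[(D2)] $D(v)\setminus\{v\}$ is the disjoint union of $D(w_1),\dots,D(w_n)$, where the $w_j$ are the children of $v$ in the dominator tree. If they are listed in topological order, each parent of $w_j$ is $v$ or lies in some $D(w_l)$ with $l<j$.
\item[(D3)] A vertex $w\neq z$ of $U\setminus D(v)$ has a parent outside $D(v)$.
\end{enumerate}

\section{Syntax and Semantics}\label{semantics section}

An {\em observer} is a vertex or an edge. Each observer $o$ has its own countably infinite set $P_o$ of propositions. Formulas are given by the grammar
$$
\phi ::= \bot\mid p\mid \phi\to\phi\mid\Box_o\phi,
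$$
where $o$ is any observer and $p$ is any proposition. The other connectives and $\Diamond_o=\neg\Box_o\neg$ are abbreviations. A {\em channel formula} uses only propositions and modalities of edges. Channel formulas make up the language of~\cite{nt}.

\begin{definition}\label{protocol}
A protocol over a network consists of
\begin{enumerate}
\item a nonempty set $W_o$ of views for each observer $o$; views of vertices are called states and views of edges are called values,
\item a value $x[e]\in W_e$ for each state $x\in W_v$ and each edge $e$ incident to $v$,
\item a set $\pi(p)\subseteq W_o$ for each $p\in P_o$.
\end{enumerate}
The input of $x\in W_v$ is the tuple $(x[e])_{e\in\In(v)}$. We require continuity: every tuple in $\prod_{e\in\In(v)}W_e$ is the input of some state of $v$. The protocol is finite if all sets $W_o$ are finite.
\end{definition}

\begin{definition}
A run $r$ assigns a view $r_o\in W_o$ to each observer so that $r_v[e]=r_e$ whenever $e$ is incident to $v$. We say that $r$ passes through the views $r_o$.
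\end{definition}

\begin{definition}
The relation $r\Vdash\phi$ treats Boolean connectives as usual, and
\begin{enumerate}
\item $r\Vdash p$, for $p\in P_o$, if $r_o\in\pi(p)$,
\item $r\Vdash\Box_o\phi$ if $r'\Vdash\phi$ for all runs $r'$ through $r_o$.
\end{enumerate}
A formula is valid if it holds on all runs of all protocols, and satisfiable if its negation is not valid.
\end{definition}

A {\em partial run} on an initial set $U$ is a choice of states for $U$ that agree on the edges inside $U$. It determines the values of all edges with tails in $U$. An example is the restriction $r|U$ of a run. Partial runs on different components can be combined freely. By continuity, every partial run extends to a run.

When constructing a protocol, we only need to supply states for the inputs that can actually arise. All other inputs can be given arbitrary extra states, which occur in no run.

\section{Classification of Networks}\label{main section}

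\begin{theorem}\label{main}
For every network, the following are equivalent.
\begin{enumerate}
\item The network has no crown.
\item Every satisfiable formula holds on a run of a finite protocol.
\item The set of valid formulas is decidable.
\item The set of formulas true on all runs of all finite protocols is recursively enumerable.
\end{enumerate}
\end{theorem}

Thus, without a crown, an algorithm can take any formula and either output a finite protocol that satisfies it or report that no protocol does. The proof shows that the theorem also holds for the language that has only the propositions and modalities of vertices. For channel formulas, items 2--4 hold in every network without crowns, and we have the following partial converse.

\begin{theorem}\label{thin theorem}
If a network has a thin crown, then each of items 2--4 fails already for channel formulas.
\end{theorem}

\section{Examples}\label{examples section}

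\begin{example}
A network with one source has no crown, because its nonempty initial sets are connected. A network whose underlying graph is a tree has no crown, because a crown contains an undirected cycle.
\end{example}

\begin{example}
The butterfly network of network coding has edges $a\to m$, $b\to m$, $m\to n$, $n\to s$, $n\to t$, $a\to s$, and $b\to t$. Its only disconnected initial set is $\{a,b\}$, for which only $m$ is ready. Hence it has no crown. The same argument applies to $G_1$ and $G_3$.
\end{example}

\begin{example}
Network $G_2$ has a crown with $X=\{p\}$ and $Y=\{s\}$. Adding edges from $q$ and $u$ to two new sinks gives a six-channel network with a thin crown.
\end{example}

When routes are unique, the two theorems give an exact answer for channel formulas too.

\begin{corollary}
Suppose that there is at most one directed path between any two vertices, and that each sink has one incoming edge. Validity of channel formulas is decidable if and only if the underlying graph is a tree.
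\end{corollary}
\begin{proof}
It suffices to find a thin crown when there is an undirected cycle. Let $I$ be a minimal initial set containing such a cycle. Each maximal vertex of $I$ lies on this cycle and so has two incoming edges. Hence $I$ contains no sink. By uniqueness of paths, every set $\{u\mid u\le v\}$ induces a tree. Thus $I$ has two maximal vertices $w_0,w_1$. Let $U=I\setminus\{w_0,w_1\}$. By minimality, $U\cup\{w_i\}$ induces a forest, so at most one edge leads to $w_i$ from each component of $U$. The two arcs of the cycle between $w_0$ and $w_1$ therefore lie in distinct components of $U$, which give a thin crown.
\end{proof}

The next lemma generalizes formula~(\ref{intro formula}).

\begin{lemma}\label{universal}
Let $X,Y$ be distinct components of an initial set. Let $x$ be a vertex of $X$ or an edge with its tail in $X$, and let $y$ be such an observer for $Y$. If $\Box_x\Box_y\phi$ holds on some run of a protocol, then $\phi$ holds on all its runs.
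\end{lemma}
\begin{proof}
For any runs $r,r'$, some run agrees with $r$ on $X$ and with $r'$ on $Y$. It passes through both $r_x$ and $r'_y$.
\end{proof}

\section{Undecidability}\label{undecidability section}

A {\em domino system} is a finite set $T$ of tiles with relations $\Hor,\Ver\subseteq T^2$. A {\em tiling} of $\mathbb{Z}^2$, or of a torus $(\mathbb{Z}/n\mathbb{Z})^2$, is a map $\tau$ into $T$ such that $(\tau(a),\tau(a+(1,0)))\in\Hor$ and $(\tau(a),\tau(a+(0,1)))\in\Ver$ for all points $a$. Gurevich and Koryakov~\cite{gk} proved that {\em no decidable set contains all systems that tile some torus and excludes all systems that do not tile $\mathbb{Z}^2$}. By adding the column number modulo 3 to each tile, we may assume that $(s,t)\in\Hor$ implies $(t,s)\notin\Hor$.

Fix a crown. Below, $K$ is one of $X,Y$ and $\bar K$ is the other. The subscript $i$ is read modulo 2. We introduce the following observers and formulas.
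\begin{itemize}
\item {\em General case.} Let $o^K_i=w_i$. For each tile $t$, let $t^K_i$ be $\bigwedge_{u\in K}p_{u,i,t}$, where $p_{u,i,t}\in P_u$. Choose further propositions $q_u\in P_u$ for $u\in X\cup Y$, and $\up^K_i\in P_{w_i}$. Let $x\in X$ and $y\in Y$.
\item {\em Thin case.} Let $o^K_i$ be the edge from $K$ to $w_i$, and let $t^K_i$ be a proposition of this edge. Let $q_u$ and $\up^K_i$ be propositions of edges leaving $u$ and $w_i$, respectively. Let $x=o^X_0$ and $y=o^Y_0$.
\end{itemize}
All these propositions are distinct. In both cases, put
$$
\step^K_i=\bigwedge_{u\in K}q_u\wedge\bigvee_{(s,t)\in\Hor}(s^K_i\wedge t^K_{i+1}).
$$
In any protocol, the truth of $t^K_i$ and $\step^K_i$ depends only on the partial run on $K$, and the truth of $\up^K_i$ depends only on the state of $w_i$. The view of $o^K_i$ determines all values sent from $K$ to $w_i$.

Informally, $K$ sends a point of the plane to each of $w_0$ and $w_1$. Formula $\step^K_i$ says that the point sent to $w_{i+1}$ is the right neighbor of the point sent to $w_i$. Formula $\up^K_i$ says that, at $w_i$, the point from $\bar K$ is the upper neighbor of the point from $K$. Let $\chi$ be the conjunction of all formulas
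\begin{align}
&\neg(s^K_i\wedge t^K_i),\quad\mbox{for } s\ne t,\label{T1}\\
&t^K_i\to\Diamond_{o^K_i}\Big(t^K_i\wedge\step^K_i\wedge\up^K_{i+1}\wedge\bigvee_{s\in T}s^{\bar K}_{i+1}\Big),\label{T2}\\
&\neg(\up^K_i\wedge s^K_i\wedge t^{\bar K}_i),\quad\mbox{for }(s,t)\notin\Ver,\label{T3}\\
&\up^K_i\wedge\step^X_i\wedge\step^Y_i\to\up^K_{i+1}.\label{T4}
\end{align}
Let $\phi_T$ be $\big(\bigvee_{t\in T}t^X_0\big)\wedge\Box_x\Box_y\chi$. In the thin case it is a channel formula.

\begin{lemma}\label{model to tiling}
If $\phi_T$ is satisfiable, then $T$ tiles $\mathbb{Z}^2$.
\end{lemma}
\begin{proof}
By Lemma~\ref{universal}, formula $\chi$ holds on all runs of the protocol. Let $K_k$ be $X$ for even $k$ and $Y$ for odd $k$. For $n\ge k\ge 0$, we choose a run $r_{n,k}$ as a witness of the diamond in~(\ref{T2}) with $K=K_k$ and $i=n$. We apply~(\ref{T2}) at a run satisfying $\phi_T$ to get $r_{0,0}$, at $r_{n,k}$ to get $r_{n+1,k}$, and at $r_{k,k}$ to get $r_{k+1,k+1}$. Each time the antecedent holds for some tile, which is unique by~(\ref{T1}). Let $\tau(n,k)$ be the tile used to get $r_{n,k}$. Since $r_{n,k}\Vdash\step^{K_k}_n$, we have $(\tau(n,k),\tau(n+1,k))\in\Hor$.

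Fix $k$. We construct runs $r^n$, for $n\ge k$, such that $r^n\Vdash\up^{K_k}_{n+1}$ and the values sent to $w_{n+1}$ from $K_k$ and $K_{k+1}$ are as in $r_{n+1,k}$ and $r_{n+1,k+1}$, respectively. Start with $r^k=r_{k,k}$.

Given $r^{n-1}$, restrict it to the initial set $U\cup\{w_n\}$. Replace its part on $K_k$ by that of $r_{n,k}$, and its part on $K_{k+1}$ by that of $r_{n,k+1}$. The input of $w_n$ does not change, so this is a partial run. Extend it to a run $r^n$. This run satisfies $\up^{K_k}_n$, $\step^X_n$, and $\step^Y_n$. By~(\ref{T4}), it satisfies $\up^{K_k}_{n+1}$. It sends the required values to $w_{n+1}$ by the choice of $r_{n+1,k}$ and $r_{n+1,k+1}$. Moreover, (\ref{T3}) at $r^n$ gives $(\tau(n,k),\tau(n,k+1))\in\Ver$.

Thus $\tau$ tiles the region $n\ge k\ge0$, which contains arbitrarily large squares. By compactness, $T$ tiles $\mathbb{Z}^2$.
\end{proof}

\begin{lemma}\label{tiling to model}
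If $T$ tiles a torus, then $\phi_T$ holds on a run of a finite protocol.
\end{lemma}
\begin{proof}
Let $\tau$ be the tiling. Each source in $X\cup Y$ picks any pair $(a_0,a_1)$ of points of the torus. Each other vertex of $X\cup Y$ adopts the pair arriving on one fixed incoming edge. These vertices send $a_i$ on edges to $w_i$ and the whole pair on all other edges. Vertices outside $X\cup Y$ send a constant. A state consists of the input and, for a source in $X\cup Y$, the chosen pair.

Let $p_{u,i,t}$ mean that all pairs received by $u$ agree in entry $i$, and that $\tau(a_i)=t$. Let $q_u$ mean that all pairs received by $u$ are equal, and that $a_1-a_0=\pm(1,0)$. Let $\up^K_i$ mean that all points sent to $w_i$ from $K$ equal some $a$, and all those sent from $\bar K$ equal $a+(0,1)$.

Since $K$ is connected, $t^K_i$ implies that all its vertices hold the same point $a_i$, with tile $t$. This gives~(\ref{T1}) and~(\ref{T3}). Similarly, $\step^K_i$ implies that they hold the same pair, and $a_{i+1}=a_i+(1,0)$ by asymmetry of $\Hor$. This gives~(\ref{T4}). For~(\ref{T2}), let $a$ be the common point $a_i$ of $K$. Change entry $i+1$ to $a+(1,0)$ at all sources of $K$, and to $a+(1,1)$ at all sources of $\bar K$. The state of $w_i$ is unchanged, and the new run is a witness.

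In the thin case, each $u\in X\cup Y$ also appends the truth value of $q_u$ to its messages, and $w_i$ sends the truth values of $\up^X_i$ and $\up^Y_i$. Let $t^K_i$ mean that edge $o^K_i$ carries a point with tile $t$ and the value ``true''. Formulas (\ref{T1}), (\ref{T3}), and (\ref{T4}) hold as before. For~(\ref{T2}), let $a$ be the point on $o^K_i$. Let all sources of $K$ pick $a_i=a$ and $a_{i+1}=a+(1,0)$, and let all sources of $\bar K$ pick this pair shifted by $(0,1)$.

In both cases, some run satisfies $\bigvee_t t^X_0$, and hence $\phi_T$.
\end{proof}

\section{Finite Protocols}\label{finite section}

In this section we replace an arbitrary protocol over a network without crowns by a finite one. The difficulty is that agents on different branches must coordinate their actions, while no observer may learn more than before.

With one source, the source writes a finite script for everybody and distributes it in garbled form. Each agent learns only the part of the script for the vertices that can be reached only through that agent. With several sources, we remove the sources one at a time, in the reverse order of a gated list.

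\subsection{Imitation}

We first restate the goal without formulas. For the sake of the induction, we also give each agent a {\em dial}, which is a finite external input that it must accept.

\begin{definition}
A labelled protocol is a protocol without the function $\pi$, together with finite sets $\Lambda_o$ of labels, maps $W_o\to\Lambda_o$, finite nonempty sets $I_v$ of dial settings, and maps $\Lambda_v\to I_v$. Thus each view has a label and each state has a setting. We require that every input of $v$ and every setting of $v$ occur together in some state.
\end{definition}

The {\em pattern} of a run is the tuple of the labels of its views. For a view $x$, let $\Pat(x)$ be the set of patterns of the runs through $x$.

\begin{definition}\label{imitation}
Let $\cP$ and $\cQ$ be labelled protocols with the same labels and dials. Protocol $\cQ$ imitates $\cP$ if
\begin{enumerate}
\item[{\rm (I1)}] the runs of $\cP$ and the runs of $\cQ$ have the same set of patterns,
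\item[{\rm (I2)}] for each run $q$ of $\cQ$ and each observer $o$, there is a run $r$ of $\cP$ such that $\Pat(r_o)\subseteq\Pat(q_o)$.
\end{enumerate}
\end{definition}
In (I2), the views $r_o$ and $q_o$ necessarily have the same label.

\begin{lemma}\label{truth lemma}
If every labelled protocol over a network has a finite imitation, then every satisfiable formula holds on a run of a finite protocol.
\end{lemma}
\begin{proof}
Let $\phi$ hold on a run of $\cP$. Label $x\in W_o$ by the set of subformulas of $\phi$, of the form $p\in P_o$ or $\Box_o\psi$, that hold on all runs through $x$. Use one-element dials. Let $\cQ$ be a finite imitation, with propositions interpreted according to the labels. By (I1), it suffices to show that runs $r$ of $\cP$ and $q$ of $\cQ$ with equal patterns satisfy the same subformulas of $\phi$. We use induction, in which only the case $\Box_o\psi$ needs an argument.

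Let $r\Vdash\Box_o\psi$. By (I1), any run through $q_o$ has the pattern of a run of $\cP$ whose label at $o$ contains $\Box_o\psi$. The latter run satisfies $\psi$, and hence so does the former.

Let $r\nVdash\Box_o\psi$. The view of $\cP$ given by (I2) has the same label as $r_o$, so some run through it falsifies $\psi$. Some run through $q_o$ has the same pattern and also falsifies $\psi$.
\end{proof}

\subsection{Scripts and Garbling}

Let $U$ be an initial set with one source $z$. Suppose that each $v\in U$ has a finite set $C_v$ of {\em coins}, with a surjection onto $I_v$. Write $C_S=\prod_{u\in S}C_u$, $C=C_U$, and $C_{\le o}=\prod_{u\le o}C_u$. A function of some of the coins is also regarded as a function on $C$.

\begin{definition}
A script $\sigma$ on $U$ has a function $\sigma_o\colon C_{\le o}\to\Lambda_o$ for each vertex of $U$ and each edge with its tail in $U$, such that the label $\sigma_v(c)$ has the setting of the coin $c_v$.
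\end{definition}

The {\em briefing} of $v$ at $(\sigma,c)$ is a function on $C_{D(v)}$. It gives the labels that $\sigma$ assigns to the vertices of $D(v)$ and their incident edges when the coins outside $D(v)$ are fixed as in $c$.

\begin{definition}
The outlook of a vertex $v\in U$ at $(\sigma,c)$ is its briefing together with $c_v$. The outlook of an edge $e$ with head $v\in U$ is the briefing of $v$ if $\In(v)=\{e\}$, and the label $\sigma_e(c)$ otherwise.
\end{definition}

We show that scripts can be executed so that nobody learns more than their outlook. Messages will be decoded by the following functions.

\begin{lemma}\label{random}
For each finite nonempty set $K$ and all $k,n\ge1$, there are a finite set $T$ and a function $\delta\colon T^k\to K$ with this property. Choose a coordinate, at most $n$ distinct tuples for the other coordinates, and an element of $K$ for each tuple. Then at least $n$ elements of $T$, placed in the chosen coordinate, give all these tuples the chosen values under $\delta$.
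\end{lemma}
\begin{proof}
Choose $\delta$ uniformly at random. For a fixed requirement, the elements of $T$ meet it independently, each with probability at least $|K|^{-n}$. The probability that fewer than $n$ meet it is exponentially small in $|T|$. The number of requirements is polynomial in $|T|$.
\end{proof}

\begin{lemma}\label{garbling}
Let $\mathcal S$ be a nonempty set of scripts on a whole network with one source $z$. There are a finite labelled protocol and a map from its runs onto $\mathcal S\times C$ such that
\begin{enumerate}
\item a run with image $(\sigma,c)$ has pattern $\sigma(c)$,
\item if $q$ has image $(\sigma,c)$ and $o$ has the same outlook at $(\sigma',c')\in\mathcal S\times C$, then some run with image $(\sigma',c')$ passes through $q_o$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $n=|C|$. Treat the vertices $v\ne z$ in reverse topological order. Let $K_v$ be the set of functions that assign to each coin of $v$ a label with the same setting and a tuple in $\prod_{e\in\Out(v)}W_e$. Take $\delta_v\colon T_v^{\In(v)}\to K_v$ from Lemma~\ref{random}. For $e\in\In(v)$, put $W_e=\Lambda_e\times T_v$. Thus a value is a label together with a {\em tag}.

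A {\em garbling} $g$ of $\sigma$ consists of injections $g_e\colon C_{\le e}\to T_v$, for $e\in\In(v)$, that satisfy one equation for each $v\neq z$ and each $\gamma\in\prod_{u<v}C_u$:
\begin{equation}\label{garbling equation}
\delta_v\big((g_e(\gamma))_{e\in\In(v)}\big)=
\Big[k\mapsto\Big(\sigma_v(\gamma,k),\ \big(\sigma_e(\gamma,k),g_e(\gamma,k)\big)_{e\in\Out(v)}\Big)\Big].
\end{equation}

\begin{claim}\label{extension claim}
Suppose that partial injections $g_e$ are given and that, whenever the left side of~(\ref{garbling equation}) is defined, the right side is defined and equal to it. Then they extend to a garbling.
\end{claim}
\begin{proof}
Treat the vertices in reverse topological order. At $v$, all right sides are already defined. Add the missing tags on $\In(v)$ one at a time. A new tag on $e$ completes the left sides of at most $n$ equations. Their vectors $\gamma$ agree on the vertices $u\le e$, so any two of them differ on a vertex $u\le e'$ for some other $e'\in\In(v)$. By injectivity, their tuples of other tags are distinct. Lemma~\ref{random} gives $n$ tags that satisfy all these equations. At least one of them is not yet used by $g_e$.
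\end{proof}

In particular, every script has a garbling. A state of $z$ is a triple $(\sigma,g,c_z)$, where $g$ is a garbling of $\sigma\in\mathcal S$. It has label $\sigma_z(c_z)$ and sends $(\sigma_e(c_z),g_e(c_z))$ on $e$. A state of $v\ne z$ is an input together with a coin. Its label and outgoing values are found by applying $\delta_v$ to the incoming tags and evaluating the result at the coin. By~(\ref{garbling equation}), runs correspond to triples $(\sigma,g,c)$, and edge $e$ carries $(\sigma_e(c),g_e(c))$. Let the image of this run be $(\sigma,c)$. This proves item~1.

For item 2, let $q$ correspond to $(\sigma,g,c)$. If $o=z$, then $\sigma'=\sigma$ and we keep $g$.

Next, let $o$ be a vertex $v\ne z$, or the only edge entering $v$. For $\beta\in C_{D(v)}$, let $c[\beta]$ be $c$ with its coins on $D(v)$ replaced by $\beta$. For all edges $e$ incident to $D(v)$ and all $\beta$, put
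$$
g'_e(c'[\beta])=g_e(c[\beta]).
$$
These are well-defined partial injections. At a vertex outside $D(v)$, no left side is defined, by (D3). At a vertex of $D(v)$, a left side is defined only if $\gamma$ agrees with $c'$ outside $D(v)$. Since the briefings are equal, the equation is then a copy of an equation for $(\sigma,g)$. By Claim~\ref{extension claim}, $g'$ extends to a garbling of $\sigma'$. The run $(\sigma',g',c')$ gives $v$ the same input as $q$, and the same state if $c'_v=c_v$.

Finally, let $o$ be one of several edges entering a vertex. Prescribe only $g'_o(c')=g_o(c)$. No left side is defined, so Claim~\ref{extension claim} applies again.
\end{proof}

\subsection{Good Strategies}\label{strategy section}

We now extract scripts from an arbitrary labelled protocol $\cP$. Let $N$ be the number of its patterns. For each state $x$, fix a set $R(x)$ of at most $N$ runs through $x$ that exhibit all patterns in $\Pat(x)$. Let $U$ be an initial set with one source $z$. The sets of coins are specified below.

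A {\em $v$-option} assigns to each $c\in C_{D(v)\setminus\{v\}}$ states of the vertices in $D(v)$ that agree on the edges inside $D(v)$. The state of $u$ may depend only on the coins of vertices $u'\le u$, and for $u\ne v$ it must have the setting of $c_u$. In particular, the state of $v$ is constant. We call it, its input, and its setting the state, the input, and the setting of the option.

A {\em $v$-strategy} is a family of $v$-options with a common input, indexed by $C_v$, in which the option at coin $k$ has the setting of $k$. We regard it as a function on $C_{D(v)}$. If $w\in D(v)\setminus\{v\}$, then fixing the coins outside $D(w)$ in a $v$-option gives a $w$-strategy, called a {\em substrategy}.

An option or a strategy {\em covers} a run if it agrees with this run on $D(v)$ at some vector of coins. Its {\em table} records, for each vector of coins, only the labels of the vertices in $D(v)$ and of their incident edges.

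We define coins, good options, and good strategies in reverse topological order.
\begin{enumerate}
\item A $v$-option with state $x$ is {\em good} if all its substrategies are good and it covers every run in $R(x)$.
\item Let $\ell_v$ be a finite upper bound on the number of tables of $v$-options. Put $C_v=I_v\times\{1,\dots,(N+1)\ell_v\}$.
\item For each input $i$ of $v$, fix a list $L_v(i)$, indexed by $C_v$, of tables of good $v$-options with input $i$. The entry at coin $k$ must have the setting of $k$, and every such table must occur at least $N+1$ times.
\item A $v$-strategy with input $i$ is {\em good} if its options are good and its table is $L_v(i)$.
\end{enumerate}
Step 3 needs a good option for every input and setting. This is supplied by the next lemma, which is proved as part of the same recursion.

\begin{lemma}\label{option lemma}
Each state $x$ of $v\in U$ is the state of a good $v$-option. The option can be chosen to cover any given run through $x$.
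\end{lemma}
\begin{proof}
There are at most $N+1$ runs to cover. Let $w_1,\dots,w_n$ be as in (D2). We define the option on $D(w_1),\dots,D(w_n)$ in turn. Along with it we define, for each run $r$ to be covered, coins $c^r$ at which the part built so far agrees with $r$.

At stage $j$, use the induction hypothesis to choose for each $r$ a good $w_j$-option $\theta^r$ that covers it. Each assignment $\gamma$ of coins to the vertices $u\in D(v)\setminus\{v\}$ with $u<w_j$ determines an input of $w_j$. If $c^r$ extends $\gamma$, this is the input of $\theta^r$. Since each table is listed at least $N+1$ times, some good $w_j$-strategy with this input contains all of these options $\theta^r$. Use this strategy on $D(w_j)$ whenever the coins extend $\gamma$. Extend each such $c^r$ by coins at which the strategy covers $r$.
\end{proof}

By a {\em good strategy} we now mean a good $z$-strategy $\rho$. Each $\rho(c)$ is a partial run on $U$, and we write $\rho_o(c)$ for its view at $o$. The table of $\rho$ is a script on $U$, called the script of $\rho$.

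\begin{lemma}\label{cover lemma}
Every run $r$ is covered by a good strategy. Moreover, let $i$ be the input of $r_v$. If $r$ is covered by a good $v$-option whose table is the entry of $L_v(i)$ at $k$, then a good strategy covers $r$ at some $c$ with $c_v=k$.
\end{lemma}
\begin{proof}
The first statement follows from the second with $v=z$ and Lemma~\ref{option lemma}. For the second, place the given option at coin $k$ of a good $v$-strategy, and then ascend the dominator tree. Suppose that a good $w$-strategy covers $r$ with coin $k$ at $v$, and let $u$ be the parent of $w$ in this tree. Apply the construction of Lemma~\ref{option lemma} to $r_u$. At the stage for $w$, use for $r$ the same option and the same coins as this $w$-strategy does. Enough places remain for the other runs, of which there are at most $N$. We get a good $u$-option, and hence a good $u$-strategy, that covers $r$ with coin $k$ at $v$.
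\end{proof}

\begin{lemma}\label{outlook lemma}
Let $\rho$ be a good strategy with script $\sigma$, let $o$ be a vertex of $U$ or an edge inside $U$, and let $\alpha\in\Pat(\rho_o(c))$. There are a run $r$ with pattern $\alpha$, a good strategy $\rho'$ with script $\sigma'$, and coins $c'$ such that $\rho'(c')=r|U$ and $o$ has the same outlook at $(\sigma,c)$ and $(\sigma',c')$. If $o=z$, one can take $\rho'=\rho$.
\end{lemma}
\begin{proof}
In the script of a good strategy, the briefing of $v$ is $L_v(i)$, where $i$ is the current input of $v$. Hence the outlook of an edge is determined by its value. If $o$ is an edge, take any run through $\rho_o(c)$ with pattern $\alpha$ and cover it by Lemma~\ref{cover lemma}.

If $o=v$, take $r\in R(\rho_v(c))$ with pattern $\alpha$. It is covered by the good $v$-option that $\rho$ uses at $c$. If $v=z$, we are done. Otherwise, apply Lemma~\ref{cover lemma} with $k=c_v$.
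\end{proof}

\begin{theorem}\label{one source}
Every labelled protocol over a network with one source has a finite imitation.
\end{theorem}
\begin{proof}
Take $U=V$ and apply Lemma~\ref{garbling} to the scripts of all good strategies. Condition (I1) follows from Lemma~\ref{cover lemma}. Let a run $q$ have image $(\sigma,c)$, and let $\rho$ be a good strategy with script $\sigma$. Lemmas~\ref{outlook lemma} and~\ref{garbling} give $\Pat(\rho_o(c))\subseteq\Pat(q_o)$ for each $o$, which is (I2).
\end{proof}

\subsection{Removing a Source}\label{removal section}

Let $z$ be a source of a network $G$, let $d>z$, and put $U=\{u\mid z\le u,\ d\not\le u\}$. Assume that
\begin{enumerate}
\item[(a)] no vertex of $U$ is above a source other than $z$,
\item[(b)] no vertex other than $z$ and $d$ lies on all paths from $z$ to $d$.
\end{enumerate}
By (a), the set $U$ is initial and has only one source. Let $A$ be the set of edges from $U$ to $d$, and let $F$ be the set of the other edges that leave $U$. The heads of the edges in $F$ are strictly above $d$.

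Network $G'$ is obtained as follows. For each $f\in F$, add a vertex $n_f$ and an edge $f^*$ from $d$ to $n_f$, and make $n_f$ the tail of $f$. Then delete $U$ and the edges still incident to it.

\begin{theorem}\label{removal}
If every labelled protocol over $G'$ has a finite imitation, then so does every labelled protocol over $G$.
\end{theorem}

The proof occupies the rest of this subsection. From $\cP$ over $G$ we build $\cP'$ over $G'$, in which $d$ and the vertices $n_f$ simulate $U$. We take a finite imitation $\cQ'$ of $\cP'$ and turn it into a finite protocol $\cQ$ over $G$. In $\cQ$, the edges of $F$ carry addresses in a codebook that $d$ writes later.

An imitation remains an imitation when part of each label is forgotten. We may therefore assume that
\begin{equation}\label{live}
\mbox{the label of a view of $\cP$ tells whether some run passes through it.}
\end{equation}
Fix the coins and the good strategies of $\cP$ on $U$, as in Section~\ref{strategy section}.

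\paragraph{Menus.} A {\em position} is a vector of coins for the vertices $u\in U$ with $u<d$. Let $\bar c$ be the position contained in $c\in C$. A good strategy $\rho$ and a position $p$ determine a tuple $\rho_A(p)$ of values on $A$. For a tuple $a$ of this form, let
$$
\tp(a)=\{(\sigma,p)\mid \rho_A(p)=a\mbox{ for some good strategy $\rho$ with script }\sigma\}.
$$
Fix a set $M$ with $N+1$ times as many elements as there are pairs of a script and a position. A {\em menu for $a$} is a function $\mu\colon M\to\tp(a)$ that takes each element of $\tp(a)$ as a value at least $N+1$ times. Menus for $a$ exist, and any one value of such a menu can be prescribed in $\tp(a)$. There are finitely many menus in all. A menu for $a$ determines the labels of the values in $a$.

\paragraph{Protocol $\cP'$.} A state of $d$ is a triple $(x,\mu,h)$. Here $x$ is a state of $d$ in $\cP$, $\mu$ is a menu for $x[A]=(x[e])_{e\in A}$, and $h$ maps $M$ to good strategies. We require that
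\begin{enumerate}
\item[(H1)] if $\mu(m)=(\sigma,p)$, then $h(m)$ has script $\sigma$ and $h(m)_A(p)=x[A]$,
\item[(H2)] for each $r\in R(x)$ there are $m$ and $c$ such that $h(m)(c)=r|U$ and $\bar c$ is the position in $\mu(m)$.
\end{enumerate}
Given $x$ and $\mu$, such an $h$ exists, and one value of $h$ can be prescribed subject to (H1). Indeed, by Lemma~\ref{cover lemma}, each $r\in R(x)$ is covered by a good strategy, whose script and position form a pair in $\tp(x[A])$. Each pair occurs at least $N+1$ times in $\mu$, so these strategies can be put at distinct unused arguments. The remaining values exist by the definition of $\tp$.

The label and the setting of $(x,\mu,h)$ are those of $x$, each paired with $\mu$. The state sends $h$ on each edge $f^*$ and agrees with $x$ on its other edges. The edges $f^*$ have a constant label.

Vertex $n_f$ has the set of settings $M\times C_{\le f}$, and its label is its setting. On input $h$ and setting $(m,\gamma)$ it has one state, which sends $h(m)_f(\gamma)$ on $f$. All other observers are as in $\cP$. By the existence of $h$, this is a labelled protocol.

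Let $\cQ'$ be a finite imitation of $\cP'$. The {\em menu} of a run of $\cP'$ or $\cQ'$ is the menu $\mu$ in its label at $d$. A pair $(m,c)\in M\times C$ {\em matches} the run if $\bar c$ is the position in $\mu(m)$ and the setting of each $n_f$ consists of $m$ and the restriction of $c$. This depends only on the pattern of the run.

If $(m,c)$ matches a run $r'$ of $\cP'$ with state $(x,\mu,h)$ at $d$, define $r'*(m,c)$ to be $h(m)(c)$ on $U$, $x$ at $d$, and $r'$ elsewhere. By (H1) and the definition of $n_f$, it is a run of $\cP$.

\paragraph{Keys and codebooks.} A {\em selector} chooses, for each $f\in F$ and each input and setting of $n_f$ in $\cQ'$, a state with this input and setting. Let $J$ be the finite nonempty set of selectors. Let $Z_f=J\times M\times C_{\le f}$, and let $W'_f$ be the set of values of $f$ in $\cQ'$.

For a state $y$ of $d$ in $\cQ'$ and a permutation $\eta$ of $J$, define $\psi^{y,\eta}_f\colon Z_f\to W'_f$ as follows. Its value at $(j,m,\gamma)$ is the value sent by the state of $n_f$ that $\eta(j)$ chooses for input $y[f^*]$ and setting $(m,\gamma)$. Below, $z$ will pick $j$ and $d$ will pick $\eta$, so neither of them will know the selector $\eta(j)$.

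Fix a set $B_f$ of $|Z_f|\cdot|W'_f|$ {\em addresses}. A {\em key} $\iota$ is a family of injections $\iota_f\colon Z_f\to B_f$. A {\em codebook} $\kappa$ is a family of functions $\kappa_f\colon B_f\to W'_f$, each taking every value exactly $|Z_f|$ times. We use the condition
\begin{equation}\label{codebook}
\kappa_f\circ\iota_f=\psi^{y,\eta}_f\quad\mbox{for all }f\in F.
\end{equation}
Counting gives the following for any $y$ and $\eta$.
\begin{enumerate}
\item[(K1)] For each key, some codebook satisfies~(\ref{codebook}).
\item[(K2)] For each codebook, some key satisfies~(\ref{codebook}). For each $f$, one value of $\iota_f$ can be prescribed, provided that it is consistent with~(\ref{codebook}).
\end{enumerate}

\paragraph{Protocol $\cQ$.} A {\em deal} is a tuple $\Delta=(\rho,m,j,\iota,(\mu_p)_p)$. Here $\rho$ is a good strategy, say with script $\sigma$, $m\in M$, $j\in J$, and $\iota$ is a key. For each position $p$, function $\mu_p$ is a menu for $\rho_A(p)$ with $\mu_p(m)=(\sigma,p)$. Any $\rho,m,j,\iota$ can be completed to a deal, and the menus can be chosen independently of each other.

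Let $H$ be the network induced by $U\cup\{d\}$, where $d$ has one coin and one setting. Each deal defines a script $\sigma^\Delta$ on $H$ with the following labels at $c$.
\begin{itemize}
\item An edge $e$ has label $\sigma_e(c)$.
\item A vertex $u\in U$ has label $\sigma_u(c)$ together with the pairs $(\sigma_f(c),\iota_f(j,m,c))$ for $f\in F\cap\Out(u)$.
\item Vertex $d$ has label $(\mu_{\bar c},\iota)$.
\end{itemize}
Let $\cQ_H$ be the protocol given by Lemma~\ref{garbling} for these scripts. By assumption (b), for $v\in U\setminus\{z\}$ the set $D(v)$ is the same in $H$ as in $U$.

Protocol $\cQ$ works as follows.
\begin{enumerate}
\item Vertices of $U$ have their states from $\cQ_H$. On each $f\in F$ they send the corresponding pair from their label.
\item Vertices that are not above $z$ act as in $\cQ'$.
\item A state of $d$ consists of a state of $\cQ_H$, with label $(\mu,\iota)$, a state $y$ of $\cQ'$ with menu $\mu$, a permutation $\eta$, and a codebook $\kappa$ satisfying~(\ref{codebook}). The first two determine its input on $A$ and outside $A$, respectively. It sends $(y[e],\kappa)$ on each outgoing edge $e$.
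\item A vertex $w>d$ receives $\kappa$ from a parent. It reads an address $b$ on an incoming edge $f\in F$ as the value $\kappa_f(b)$. It then acts as in $\cQ'$ and appends $\kappa$ to its messages. Its state consists of its state in $\cQ'$, the codebook, and the pairs received on $F$.
\end{enumerate}
Vertices of $U$ and edges with tails in $U$ are labelled by $\sigma(c)$. The other observers take their labels from $\cQ'$, with the menu dropped. In each case the label is a function of the view. By the continuity of $\cQ_H$ and $\cQ'$ and by (K1), every input that can arise has a state for each setting. So $\cQ$ is a finite labelled protocol.

A {\em description} is a tuple $(\Delta,c,q',\eta,\kappa)$ in which $q'$ is a run of $\cQ'$ with menu $\mu_{\bar c}$, the pair $(m,c)$ matches $q'$, the selector $\eta(j)$ chooses the states of $q'$ at all $n_f$, and (\ref{codebook}) holds for $y=q'_d$. A description and any run of $\cQ_H$ with image $(\sigma^\Delta,c)$ together determine a run of $\cQ$. Every run of $\cQ$ arises in this way.

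\begin{claim}\label{assembly}
Let $r$ be a run of $\cP$, and let $\Delta$ be a deal with $\rho(c)=r|U$. There is a run $r'$ of $\cP'$ with menu $\mu_{\bar c}$, matched by $(m,c)$, such that $r'*(m,c)=r$. Every run $q'$ of $\cQ'$ with the pattern of $r'$ is part of a description $(\Delta,c,q',\eta,\kappa)$. The runs with this description have the pattern of $r$.
\end{claim}
\begin{proof}
Choose a state $(r_d,\mu_{\bar c},h)$ with $h(m)=\rho$, give the vertices $n_f$ the matching settings, and copy the rest of $r$. This is $r'$. Given $q'$, choose $\eta$ so that $\eta(j)$ selects its states at the vertices $n_f$, and choose $\kappa$ by (K1). The labels then come from $\sigma(c)$ and from $q'$, so they are those of $r$.
\end{proof}

\begin{claim}\label{I1 claim}
Protocols $\cP$ and $\cQ$ satisfy {\rm (I1)}.
\end{claim}
\begin{proof}
Each pattern of $\cP$ occurs in $\cQ$ by Lemma~\ref{cover lemma}, Claim~\ref{assembly}, and (I1) for $\cQ'$. Conversely, let $q$ have description $(\Delta,c,q',\eta,\kappa)$. Take a run $r'$ of $\cP'$ with the pattern of $q'$. It is matched by $(m,c)$. By (H1), the run $r'*(m,c)$ has the pattern of $q$.
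\end{proof}

\begin{claim}
Protocols $\cP$ and $\cQ$ satisfy {\rm (I2)}.
\end{claim}
\begin{proof}
Let $q$ have description $(\Delta,c,q',\eta,\kappa)$, where $\Delta=(\rho,m,j,\iota,(\mu_p)_p)$. Write $\mu=\mu_{\bar c}$. For each observer $o$, we name a view $x$ that occurs in a run of $\cP$. For each $\alpha\in\Pat(x)$, we then find a run through $q_o$ with pattern $\alpha$. Its components are marked by tildes.

\medskip\noindent{\em Case I: $o$ is a vertex of $U$ or an edge inside $U$.} Let $x=\rho_o(c)$. Lemma~\ref{outlook lemma} gives a run with pattern $\alpha$, covered by some $\tilde\rho$ at $\tilde c$, with the same outlook of $o$. If $o=z$, take $\tilde\Delta=\Delta$. Otherwise, let $v$ be $o$ or its head. Form a deal $\tilde\Delta$ from $\tilde\rho$, $m$, $j$, and a key such that
$$
\tilde\iota_f(j,m,\tilde c[\beta])=\iota_f(j,m,c[\beta])
$$
for all $\beta\in C_{D(v)}$ and all $f\in F$ with tails in $D(v)$. These conditions define partial injections, so such a key exists. Since $d\notin D(v)$, observer $o$ has the same outlook in $H$ at $(\sigma^{\tilde\Delta},\tilde c)$ as at $(\sigma^\Delta,c)$. In either situation, Claim~\ref{assembly} and (I1) for $\cQ'$ give a description with pattern $\alpha$. By Lemma~\ref{garbling}, the accompanying run of $\cQ_H$ can be chosen to pass through $q_o$.

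\medskip\noindent{\em Case II: $o\in A\cup F$.} Let $x=\rho_o(c)$. Take a run through $x$ with pattern $\alpha$, covered by a good strategy $\tilde\rho$ at $\tilde c$. We complete $\tilde\rho$ to a deal as follows.

If $o=f\in F$, choose the key so that $\tilde\iota_f(\tilde j,\tilde m,\tilde c)=\iota_f(j,m,c)$. The value of $f$ is then unchanged. If $o\in A$ and $|A|>1$, take any deal, since the outlook of $o$ is just its label. If $A=\{o\}$, the outlook is determined by $(\mu,\iota)$, and $\mu$ is a menu for $x$. Choose $\tilde m$ at which $\mu$ gives the script of $\tilde\rho$ and the position of $\tilde c$. Use $\mu$ as the menu at this position and keep $\iota$. In each situation, finish by Claim~\ref{assembly} and, for $o\in A$, by Lemma~\ref{garbling}.

\medskip\noindent{\em Case III: $o=d$.} Let $y=q'_d$. By (I2) for $\cQ'$, there is a state $(x,\mu,h)$ of $\cP'$ with the label of $y$ such that $\Pat((x,\mu,h))\subseteq\Pat(y)$. State $x$ has the label of $q_d$. By Claim~\ref{I1 claim} and~(\ref{live}), it occurs in a run of $\cP$.

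Take $r\in R(x)$ with pattern $\alpha$, and let $\tilde m,\tilde c$ be given by (H2). Then $r=r'*(\tilde m,\tilde c)$ for a matched run $r'$ through $(x,\mu,h)$. Some run $\tilde q'$ through $y$ has the pattern of $r'$. Choose $\tilde j$ so that $\eta(\tilde j)$ selects the states of $\tilde q'$ at the vertices $n_f$. Form a deal $\tilde\Delta$ from $h(\tilde m)$, $\tilde m$, $\tilde j$, and $\iota$, with menu $\mu$ at the position of $\tilde c$. This is allowed by (H1).

Since $y$, $\eta$, and $\iota$ are unchanged, $(\tilde\Delta,\tilde c,\tilde q',\eta,\kappa)$ is a description. Its pattern is $\alpha$. The outlook of $d$ in $H$ is determined by $(\mu,\iota)$. By Lemma~\ref{garbling}, the state of $d$ in $\cQ_H$ can be kept as well.

\medskip\noindent{\em Case IV: $o$ is any other observer.} The view $q_o$ consists of $q'_o$ and, possibly, of $\kappa$ and the pairs on the edges of $F$ that enter $o$. By (I2) for $\cQ'$, there is a view $x$ of $\cP'$, with the label of $q'_o$, whose patterns in $\cP'$ all lie in $\Pat(q'_o)$. It is also a view of $\cP$. As in Case III, it occurs in a run of $\cP$.

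Take a run of $\cP$ through $x$ with pattern $\alpha$, cover it by a good strategy, and form any deal. The run $r'$ of Claim~\ref{assembly} passes through $x$. Hence some run $\tilde q'$ through $q'_o$ has the pattern of $r'$. Complete it to a description by Claim~\ref{assembly}.

Now replace the codebook of this description by $\kappa$ and its key by one given by (K2). On each $f\in F$ entering $o$, prescribe the address $b$ that $f$ carries in $q$. This is consistent with~(\ref{codebook}) because $\kappa_f(b)=q'_f=\tilde q'_f$. The label on $f$ is also unchanged, because in any description it equals the label of $f$ in the run of $\cQ'$; this follows from (I1) for $\cQ'$ and (H1). The resulting runs have pattern $\alpha$ and pass through $q_o$.
\end{proof}

Thus $\cQ$ imitates $\cP$, and Theorem~\ref{removal} is proved.

\subsection{Proof of the Classification}

\begin{theorem}\label{imitation theorem}
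If a network has a gated list of all its sources, then every labelled protocol over it has a finite imitation.
\end{theorem}
\begin{proof}
Let the list be $z_1,\dots,z_k$. For $k=1$, use Theorem~\ref{one source}. Otherwise, let $z=z_k$ and let $t$ be the least vertex above both $z$ and another source. We use induction on $k$ and, for fixed $k$, on the number of vertices $u$ with $z\le u\le t$.

Let $d$ be the first vertex after $z$ that lies on all paths from $z$ to $t$; possibly $d=t$. A vertex above $z$ and another source is above $t$, and hence above $d$. This gives assumption (a) of Section~\ref{removal section}. Assumption (b) follows from the choice of $d$. By Theorem~\ref{removal}, it suffices to show that the induction hypothesis applies to $G'$.

In $G'$, the order on the remaining vertices of $G$ is unchanged. Each $n_f$ is above $d$ and above the same sources as $d$. Hence the list $z_1,\dots,z_{k-1}$ is still gated. If $d=t$, it contains all sources of $G'$.

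If $d<t$, then $d$ becomes a source, and $z_1,\dots,z_{k-1},d$ is a gated list with the same vertex $t$. No $n_f$ is below $t$, since otherwise $G$ would have a path from $z$ through $f$ to $t$ that avoids $d$. So $G'$ has fewer vertices between $d$ and $t$ than $G$ has between $z$ and $t$.
\end{proof}

\noindent{\sf Proof of Theorems~\ref{main} and~\ref{thin theorem}.}
Item 1 implies item 2 by Lemma~\ref{gated lemma}, Theorem~\ref{imitation theorem}, and Lemma~\ref{truth lemma}.

Protocols over a given network are the models of a many-sorted first-order sentence, and the relation $\Vdash$ has a first-order translation. So the valid formulas are recursively enumerable. The formulas satisfiable under finite protocols are also recursively enumerable, by exhaustive search. Hence item 2 implies items 3 and 4.

Suppose that there is a crown. By Lemmas~\ref{model to tiling} and~\ref{tiling to model} and the theorem of Gurevich and Koryakov, neither satisfiability nor satisfiability under finite protocols is decidable. The first fact refutes item 3, and hence item 2. The second refutes item 4, since a recursively enumerable set with a recursively enumerable complement is decidable. For a thin crown, this argument uses only channel formulas.\hfill$\boxtimes$

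\section{Conclusion}\label{conclusion section}

We have shown that one condition, checkable in polynomial time, governs the logic of knowledge of a directed acyclic network. Without a crown, finite protocols suffice and can be found by an algorithm. With a crown, the logic is undecidable and the logic of finite protocols has no effective axiomatization.

Several questions remain. For networks without crowns we give a decision procedure, but neither a finite list of axiom schemes in the style of~\cite{nt} nor a useful complexity bound. For channel formulas alone, our results do not settle the networks that have a crown but no thin one. Finally, directed cycles call for a model of interactive protocols, which we have not considered.

\end{document}
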